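# Energy lost by a radial sine-Gordon kink at reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a radial sine-Gordon kink in dimension $d\ge2$, released at rest at a large radius $R_0$, which shrinks and hits a reflecting boundary at $r_0$. Simulations show that the kink is destroyed for small $r_0$ and comes back weakened for larger $r_0$. We prove that a fast collision of the second type is governed by the single number $\epsilon_0=R_0^{d-1}/r_0^d$. For small $\epsilon_0$ the kink is reflected and, to leading order, radiates the fraction $[\zeta(2)-\zeta(3)](d-1)^2\epsilon_0^2$ of its energy. The inner radius at which a fixed fraction is lost therefore grows like $R_0^{(d-1)/d}$. We also obtain the return radius and the spectrum of the emitted pulse. The proof removes the kink by a Bäcklund transformation and is uniform in the Lorentz factor.

## I. Introduction

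The sine-Gordon equation is integrable on the line, where a kink bounces off a Neumann boundary without loss. In higher dimensions a kink can be bent into a ring or a sphere, and its tension then makes it shrink. Christiansen and Olsen [1] observed that an expanding ring stops and returns. Bogolubsky and Makhankov [2] and Geicke [3] found that the collapse at the origin is strongly inelastic. Maslov [4] and Malomed [5] studied such rings by formal perturbation theory. See [6] for more recent work.

The problem also arises in applications. A ring kink is a fluxon in a sector-shaped Josephson junction, and the energy it loses at the narrow end comes out as microwaves. With this in mind, Caputo and Soerensen [7] solved the radial equation numerically outside a reflecting boundary $r=r_0$. They found that energy conservation describes the shrinking well. Depending on $(d,r_0)$, the kink then disintegrates or survives and sheds a burst of radiation at each return. They gave no law for the energy lost, or for its dependence on the initial radius $R_0$.

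Spherical kinks are also studied as domain walls. There it is known heuristically that the thin wall picture fails at $R\sim R_0^{2/3}$ in three dimensions (Widrow [8], see also [9]). Corrections to the motion before collapse have been derived [10]. The rigorous results of Jerrard [11] and of del Pino, Jerrard and Musso [12] show that a wall follows a timelike minimal surface. They hold while that surface is smooth and the Lorentz factor is bounded, and they do not include a collision.

Here we follow the solution rigorously through the shrinking, the collision and the return, with a Lorentz factor that tends to infinity, and we compute the loss. The mechanism is simple. An accelerated kink is slightly steeper on one side. The boundary reverses this asymmetry, and the mismatch is radiated. The difficulty is to show that no comparable exchange of energy takes place during the long flights before and after.

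We borrow three ideas. Tracking the discrete eigenvalue of a perturbed soliton goes back to soliton perturbation theory [13]. Removing a soliton by a Bäcklund transformation to prove its stability is due to, among others, [14–16]. Treating a very fast collision as the passage of free waves is the approximation of [17].

Section II states the result. Section III sets up the Bäcklund variables, and section IV shows that the radiation energy is almost conserved in flight. Section V treats the collision and completes the proof. We conclude in section VI.

## II. The reflection of a radial kink

Put $m=d-1\ge1$, $K(z)=4\arctan e^z$ and $V(u)=1-\cos u$. We study

$$\phi_{tt}-\phi_{rr}-\frac mr\phi_r+\sin\phi=0\quad(r>r_0),\qquad \phi_r(t,r_0)=0,\tag{1}$$

with $\phi=K(r-R_0)$ and $\phi_t=0$ at $t=0$. The outer radius is infinite, which is the situation that the absorbing layer of [7] imitates.

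Write $\partial_\pm=\partial_r\pm\partial_t$ and $\phi_\pm=\partial_\pm\phi$. The energy density and flux are

$$e(\phi)=\tfrac14(\phi_+^2+\phi_-^2)+V(\phi),\qquad j(\phi)=\tfrac14(\phi_+^2-\phi_-^2).$$

They satisfy $\operatorname{Div}(e,j):=e_t-j_r-\frac mrj=0$, so $H=\int_{r_0}^\infty e\,r^mdr$ is conserved.

For a kink at radius $R$ moving inward with speed $\tanh\theta$, set

$$\kappa=e^\theta,\qquad\gamma=\cosh\theta,\qquad z=\gamma(r-R),\qquad\epsilon=\gamma/R .$$

The relative energy distance from the solution to this kink is defined by

$$\mathcal D^2=\frac1{\gamma R^m}\int_{r_0}^\infty\Big[(\phi_+-\kappa K'(z))^2+(\phi_--\kappa^{-1}K'(z))^2+V(\phi-K(z))\Big]r^mdr .$$

A reflected kink joins $4\pi$ to $2\pi$ and moves outward. The symmetry $\phi(t)\to4\pi-\phi(-t)$ turns it into an incoming kink. After the collision we therefore evaluate $\mathcal D$ on the data $(4\pi-\phi,\phi_t)$.

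The parameters of the collision are

$$R_*=R_0^{m/d},\qquad\epsilon_0=(R_*/r_0)^d,\qquad\gamma_0=(R_0/r_0)^m,\qquad\lambda_0=\log(1/\epsilon_0).$$

Let $c_*=\zeta(2)-\zeta(3)=0.4428\ldots$ All constants implied by $O$, $\lesssim$ and $\asymp$ depend only on $d$.

**Theorem.** *Let $\epsilon_0$ be sufficiently small, depending only on $d$, and let $\gamma_0\ge\lambda_0^{12}$. There are parameters $\theta(t),R(t)$ and times $t_-<t_+$ with the following properties. The quantities $t_+-t_-$ and $R(t_\pm)-r_0$ are $O(\lambda_0^{12}/\gamma_0)$.*

*(i) For $0\le t\le t_-$ we have $\mathcal D\lesssim\epsilon$ and $\gamma R^m=R_0^m(1+O(\epsilon^2))$.*

*(ii) From $t_+$ until the first time at which $\theta=-1$ or $\log(R/r_0)=\epsilon_0^{-1/26}$, we have $\mathcal D\lesssim\epsilon_0$ and*

$$1-\frac{\gamma R^m}{R_0^m}=c_*m^2\epsilon_0^2\left[1+O\Big(\frac1{\lambda_0}+\frac{r_0^d}{R^d}\Big)\right].\tag{2}$$

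*On this interval $\mathcal D\asymp\epsilon_0$ once $R/r_0$ exceeds a constant.*

The energy of the kink is $8\gamma R^m$ to leading order, so (2) is the fraction lost. The parameters are defined in section III. By Lemma 1, no nearby choice of them reduces $\mathcal D$ by more than a constant factor.

**Corollary.** *(a) If $R_0$ is large and $R_*\log^{13}R_0\le r_0\le R_0\log^{-13}R_0$, the reflected kink expands to a maximal radius $R_1$ with*

$$R_0-R_1=c_*(d-1)\,\frac{R_0^{2d-1}}{r_0^{2d}}\,\big[1+O(1/\lambda_0)\big].\tag{3}$$

*(b) Let $r_0=aR_*$ with $a$ large and fixed. For all large $R_0$, the reflected kink reaches $R=ar_0$ having lost the fraction $c_*(d-1)^2a^{-2d}[1+O(1/\log a)]$ of its energy.*

The proof uses only that $\mathcal D\le1/R_0$ at $t=0$, with $(\theta,R)=(0,R_0)$. No constant depends on higher norms. By density and continuous dependence in the energy space, we may thus compute with $H^2$ solutions.

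## III. Bäcklund procedure

We follow the kink in steps. A step starts at a time $t_0$ from parameters $(\bar\theta,\bar R)$, with $\bar\theta\ge-1$ and $\bar\epsilon$ small. Its *frame* is

$$\lambda=\log(1/\bar\epsilon),\quad\ell=\lambda^2,\quad T=\lambda^{12},\quad\tau=\frac{t-t_0}{\bar\gamma},\quad\bar z=\bar\gamma(r-\bar R)+(t-t_0)\sinh\bar\theta .$$

The step runs forward or backward in time, with $|\tau|\le T^2$. We require the *window* $|\bar z|\le10T$ to lie in $r>r_0$. On the window $r\asymp\bar R$. Note that $e^{-c\ell}$ is smaller than any power of $\bar\epsilon$.

Parameters $(\theta,R)$ are *admissible* if $\theta\ge-2$ and $|z-\bar z|\le2$ on the window. Then $\kappa\asymp\gamma\asymp\bar\gamma$ and $\epsilon\asymp\bar\epsilon$. We write $\|\cdot\|$ for the $L^2(dz)$ norm on the interval under discussion, and $O_2(x)$ for a function of norm $O(x)$.

### A. Removing the kink

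We need three even functions that decay exponentially:

$$F=z\sinh z-\cosh z\,\log(2\cosh z),\qquad b=z^2\operatorname{sech}z,\qquad B=F+b/2 .$$

Differentiation gives

$$F''-F=\operatorname{sech}z,\qquad B'+B\tanh z=2F',\qquad B'-B\tanh z=b'.\tag{4}$$

Fix $\varphi\in C_c^\infty(-1,1)$ with $\int\varphi\operatorname{sech}z\,dz=1$ and $\int\varphi B\,dz=0$. Let $\Xi$ be a smooth function of $\bar z/T$, equal to 1 for $|\bar z|\le8T$ and to 0 for $|\bar z|\ge9T$.

At each time we seek $\theta$, $R$ and an angle $\alpha(r)$ going from 0 to $\pi$. With $\beta=\phi-\alpha$ and $A=\alpha-K(z)/2$, they must satisfy

$$\alpha_r+\gamma\sin\alpha=\frac\Xi2\Big[\phi_++\kappa^{-1}(\sin\alpha+\sin\beta)\Big],\qquad\int A\varphi\,dz=0.\tag{5}$$

Where $\Xi=1$, this is the space part of the Bäcklund transformation, and $\kappa$ plays the role of the kink eigenvalue.

**Lemma 1.** *Suppose the distance $\mathcal D'$ to an admissible kink $(\theta',R')$ is small. Then (5) has a unique solution near this kink. It is $C^1$ in time, and*

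$$|\theta-\theta'|+\gamma|R-R'|+\|A\|_{H^1}+\mathcal D\lesssim\mathcal D'+e^{-T}.$$

*Proof.* Use the variables of the reference kink and drop the primes. Let $\vartheta$ be the correction to $\theta$. We have $\sin(K/2)=\operatorname{sech}z$ and $\cos(K/2)=-\tanh z$. The terms linear in $A$ cancel in $\sin\alpha+\sin\beta$, so the differential equation becomes

$$A_z-A\tanh z+\vartheta\operatorname{sech}z=\frac{\Xi}{2\gamma}(\phi_+-\kappa K')+O\big(\gamma^{-2}\,\Xi\sqrt{V(\phi-K)}\big)+O_2(e^{-T})+\mathcal N.\tag{6}$$

Here $\mathcal N$ is quadratic in $(A,\vartheta)$. The other terms on the right have norm, and Lipschitz constant in $(A,\vartheta)$, of order at most $\mathcal D'+e^{-T}$.

The left side is an isomorphism $H^1\times\mathbb R\to L^2$. For a right side $h$, its inverse is

$$\vartheta=\tfrac12\int h\operatorname{sech}y\,dy,\qquad A=\cosh z\int_{-\infty}^z(h-\vartheta\operatorname{sech}y)\operatorname{sech}y\,dy .$$

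The contraction principle gives $(\theta,\alpha)$. Since $\int\varphi\operatorname{sech}z\,dz=1$, the implicit function theorem then gives $R$ and the regularity in time. ∎

From now on $\delta$ is a small number with $\mathcal D+\epsilon\lesssim\delta$. The field with the kink removed is described by

$$\psi=\alpha-\beta,\qquad P=\phi_+-2\kappa\sin\alpha,\qquad Q=2\kappa^{-1}\sin\beta-\phi_- .$$

Since $\psi=2A-(\phi-K)$, Lemma 1 gives on the window

$$\|P\|+\|Q\|+\|\sin(\psi/2)\|\lesssim\gamma\delta.\tag{7}$$

For large $\gamma$ this does not make $\psi$ small, and we never assume that it is.

Where $\Xi=1$, equation (5) gives $2\psi_r=P+Q$. It can also be written

$$A_z+A\tanh z=\frac1{2\gamma}\Big[P+\kappa^{-1}(\sin\beta-\sin\alpha)\Big]+O(A^2).\tag{8}$$

Integrate outward from $z=0$ and use $\int A\varphi=0$. This bounds $\|A\|_{H^1}$ on any interval $|z|\le L$, $1\le L\le4T$, by the norm of the right side on that interval, uniformly in $L$.

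### B. Evolution of the new variables

Put $\mu=m\sinh\theta/R=O(\epsilon)$. An accelerated kink carries with it the deformation $2\mu F$, which we subtract:

$$\tilde\psi=\psi-2\mu F,\qquad\tilde P=P-2\mu\kappa F',\qquad\tilde Q=Q-2\mu\kappa^{-1}F'.$$

Let $\sigma=\sin\tilde\psi$ and $w=|\sin(\tilde\psi/2)|$, and let $\mathsf w$ be the norm of $w$ on $|z|\le\ell$. Define also

$$D=\Xi\kappa^{-1}\sin\beta-\alpha_-,\qquad\rho=z_t-\sinh\theta,$$

so that $z_\pm=\kappa^{\pm1}\pm\rho$.

**Lemma 2.** *On $|z|\le4T$ we have*

$$|\dot\theta-m/R|+\|D\|\lesssim\epsilon\delta/\gamma,\qquad\gamma|\rho|\lesssim\min(1,\delta+\mathsf w)+\epsilon|z|,\tag{9}$$

*and*

$$\partial_-\tilde P=\sigma+\tilde S_+,\qquad\partial_+\tilde Q=\sigma+\tilde S_-,\qquad\tilde\psi_+=\tilde P+\tilde D,\qquad\tilde\psi_-=\tilde Q-\tilde D,\tag{10}$$

*with $\|\tilde S_\pm\|+\gamma\|\tilde D\|\lesssim\epsilon(\delta+\mathsf w)$.*

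*Proof.* Where $\Xi=1$,

$$\alpha_+=P+\kappa\sin\alpha+D,\qquad\alpha_-=\kappa^{-1}\sin\beta-D,\qquad\beta_+=\kappa\sin\alpha-D.\tag{11}$$

Equation (1) reads $\partial_-\phi_+=\sin\phi-\frac mr\phi_r$. The identity $\partial_-\alpha_+=\partial_+\alpha_-$ therefore gives

$$D_r+ZD=\frac m{2r}\phi_r-\dot\theta\,W,\tag{12}$$

where

$$Z=\gamma\cos\alpha-\frac\Xi{2\kappa}(\cos\alpha-\cos\beta),\qquad W=\tfrac12(\kappa\sin\alpha+\kappa^{-1}\sin\beta).$$

In the region $8T\le|\bar z|\le9T$ we apply $\partial_-$ to (5) instead. We use $|\Xi_-|\lesssim1/\gamma$, $|\Xi_r|\lesssim\gamma$ and $\|\phi_\pm\|+\|\alpha_r\|\lesssim\gamma$. We obtain (12) with a right side that is $O_2(T(1+\gamma|\dot\theta|))$. Beyond this region $\alpha$ is constant and $D=0$.

By Lemma 1,

$$Z/\gamma=-\tanh z+O_2(\delta),\qquad W/\gamma=\operatorname{sech}z+O_2(\delta),\qquad\frac m{2r}\phi_r=\frac mRW+O_2(\epsilon\delta).$$

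The integrating factor $\varrho=\exp\int_0^z(Z/\gamma)$ thus satisfies $\varrho(y)\lesssim\varrho(z)e^{-|y-z|/2}$ whenever $z$ lies between 0 and $y$. Since $D$ has compact support, the right side of (12) is orthogonal to $\varrho$. This gives the bound on $\dot\theta$. Integrating (12) inward from both ends gives the bound on $D$. The cutoff region contributes $O(e^{-T})$ on the scale of $\gamma\dot\theta$ and $\gamma D$.

Next we differentiate $\int A\varphi\,dz=0$ in time and use (11):

$$\int\gamma\rho\,\alpha_z\varphi\,dz=\int\Big[\tfrac12(\kappa^{-1}P+\sin\alpha-\sin\beta)+\gamma D\Big]\varphi\,dz .$$

Here $\rho=-\gamma(\dot R+\tanh\theta)+z\dot\theta\tanh\theta$ and $|\sin\alpha-\sin\beta|\le2|\sin(\psi/2)|$. The bound on $\rho$ follows, and in particular $|\dot R|\lesssim1$.

Finally (1) and (11) give $\psi_+=P+2D$, $\psi_-=Q-2D$ and

$$\partial_-P=\sin\psi-\frac mr\phi_r+2\dot\theta\kappa\sin\alpha+2\kappa D\cos\alpha,$$

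$$\partial_+Q=\sin\psi+\frac mr\phi_r-2\dot\theta\kappa^{-1}\sin\beta-2\kappa^{-1}D\cos\beta .$$

By (9), both right sides equal $\sin\psi+2\mu\operatorname{sech}z+O_2(\epsilon\delta)$. Up to $O_2(\epsilon(\delta+\mathsf w))$ we also have

$$\sin\psi-\sigma=2\mu F,\qquad\partial_-(2\mu\kappa F')=\partial_+(2\mu\kappa^{-1}F')=2\mu F''.$$

The leading terms cancel by (4). The bound on $\tilde D=2D-2\mu\rho F'-2\dot\mu F$ follows from (9) and $|\dot\mu|\lesssim\epsilon^2/\gamma$. ∎

## IV. Conservation laws

### A. The energy of the radiation

Let $(e(\psi),j(\psi))$ be the density and flux formed with $\psi,P,Q$ in place of $\phi,\phi_+,\phi_-$. Let $(\tilde e,\tilde j)$ be those formed with $\tilde\psi,\tilde P,\tilde Q$. Put

$$g=-2\kappa\cos\alpha-2\kappa^{-1}\cos\beta-4\gamma\operatorname{sgn}z .$$

Substituting (11), we find for $z\ne0$ and $\Xi=1$

$$e(\phi)-e(\psi)=g_r,\qquad j(\phi)-j(\psi)=g_t-Y,\tag{13}$$

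$$Y=2D(\kappa\sin\alpha-\kappa^{-1}\sin\beta)+\dot\theta\,\partial_\theta g .$$

The derivative $\partial_\theta$ is taken at fixed $\alpha,\beta$.

For $z<0$ we have $g=2\kappa V(\alpha)+2\kappa^{-1}V(\beta)$. For $z>0$ the same holds with the opposite sign and the angles $\pi-\alpha$, $\pi-\beta$. Hence $|\partial_\theta g|\le|g|$. By (7) and (9), on $\ell/2\le|z|\le4T$,

$$\int|g|\,dz\lesssim\gamma\delta^2,\qquad\int|Y|\,dz\lesssim\epsilon\delta^2.\tag{14}$$

Take $\Lambda=\ell$ or $\Lambda=2T$. Let $\chi$ be a smooth even function of $z/\Lambda$, nonincreasing in $|z|$. It equals 1 for $|z|\le\Lambda$, $\frac12$ at $|z|=\frac32\Lambda$, and 0 for $|z|\ge2\Lambda$. Define on the whole half-line

$$e^\sharp=\chi\tilde e+(1-\chi)e(\phi)-\chi_rg,\qquad j^\sharp=\chi\tilde j+(1-\chi)j(\phi)-\chi_tg .$$

For both values of $\Lambda$, $\int|e^\sharp|r^mdr\lesssim H\delta^2$. With $\Lambda=\ell$, the *radiation energy* and its positive part are

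$$\mathcal A=\int e^\sharp r^mdr,\qquad\mathcal E=\int\big[\chi\tilde e+(1-\chi)e(\phi)\big]r^mdr .$$

**Lemma 3.** *We have $|\mathcal A-\mathcal E|\lesssim H\delta^2/\ell$ and*

$$H=8\gamma R^m+\mathcal A+O(H\epsilon\delta),\qquad\mathcal D^2+\epsilon^2\asymp|\mathcal A|/H+\epsilon^2.\tag{15}$$

*Starting a new frame from the current parameters changes $\theta$ and $R$ by $O(e^{-T})$, and $\mathcal A$ by $O(H\epsilon\delta^2)$.*

*Proof.* The definition of $\mathcal D$ gives $H=8\gamma R^m(1+O(\delta))$. The first claim then follows from (14). Integrating (13) by parts gives

$$\mathcal A=H-8\gamma R^m+m\int\chi g\,r^{m-1}dr+\int\chi\,(\tilde e-e(\psi))\,r^mdr.\tag{16}$$

The last term is $O(H\epsilon\delta)$ by (7). In the preceding term, the leading part $4\gamma(\tanh z-\operatorname{sgn}z)$ of $g$ is odd. That term is therefore $O(R^{m-1}\delta)=O(H\epsilon\delta)$. This proves the first formula in (15).

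For the second, take $\delta=\mathcal D+\epsilon$. The bound $\mathcal E\lesssim H\delta^2$ follows from (7). Conversely, on $|z|\le\frac32\ell$ the energy $\mathcal E$ controls $\tilde P,\tilde Q,w$. It then controls $A$ by (8), and so the integrand of $\mathcal D^2$, up to a contribution $O(\epsilon^2)$. Outside this interval $\mathcal E$ controls $e(\phi)$ directly. Thus $\mathcal D^2\lesssim\mathcal E/H+\epsilon^2$, and the difference $\mathcal A-\mathcal E$ can be absorbed.

The old and new cutoffs $\Xi$ agree on $|z|\le7T$. The inverse used in Lemma 1 is also bounded in the norms with weight $e^{-|z|/2}$. Subtracting the two versions of (6), we see that $\theta$, the position in units of $1/\gamma$, and $A$ on $|z|\le4\ell$ change by $O(e^{-T})$. The effect on (16) is negligible. The change of $\ell$ in (16) costs $O(H\epsilon\delta^2)$ by (14). ∎

**Lemma 4.** *Let $n_\Lambda^2=\gamma^{-2}\int_{|z|\le2\Lambda}\tilde e\,dz$, so that $n_\Lambda\lesssim\delta$. Then*

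$$\int|\operatorname{Div}(e^\sharp,j^\sharp)|\,r^mdr\lesssim\frac HR\Big[n_\Lambda(\delta+\mathsf w)+\frac{\delta^2}\Lambda\Big].$$

*Proof.* From (10) and (13),

$$\begin{aligned}\operatorname{Div}(e^\sharp,j^\sharp)={}&\chi\Big[\tfrac12(\tilde Q\tilde S_--\tilde P\tilde S_+)+\sigma\tilde D-\frac mr\tilde j\Big]-\chi_rY+\frac mr\chi_tg\\&-\tfrac14\chi_-(\tilde P^2-P^2)+\tfrac14\chi_+(\tilde Q^2-Q^2)+\chi_t\big(V(\tilde\psi)-V(\psi)\big).\end{aligned}$$

We integrate in $dr=dz/\gamma$. By Lemma 2 the bracket contributes $O(\epsilon n_\Lambda(\delta+\mathsf w))$.

By (9), $|\chi_r|+|\chi_t|\lesssim\gamma/\Lambda$ and $|\chi_-|\lesssim1/\gamma$. With (14), the next two terms contribute $O(\epsilon\delta^2/\Lambda)$. The second line contributes $O(e^{-\Lambda/2})$, uniformly in $\gamma$, because $F$ decays exponentially. Finally $R^m\epsilon\asymp H/R$. ∎

### B. Almost conservation over one step

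The bound $n_\ell\lesssim\delta$ alone would let $\mathcal A$ change by a fixed factor each time $R$ is halved. We gain over this because radiation disperses away from the kink.

**Proposition 5.** *Suppose a step starts from a state with $\mathcal D$ small and $|\mathcal A|\le H\delta^2$, where $\bar\epsilon\le\delta\le\lambda^{-25}$. Then the variables (5) exist throughout the step, $\mathcal D\lesssim\delta$, and*

$$|\mathcal A(t)-\mathcal A(t_0)|\lesssim H\delta^2\lambda^{-2}\,\bar\epsilon T^2.\tag{17}$$

*Proof.* We work on the maximal subinterval where $\mathcal D\le C_0\delta$ and $|z-\bar z|\le1$ on the window, and we improve both bounds at the end. Double integrals are in $d\tau\,d\bar z=dt\,dr$ over this subinterval. Put $p=\tilde P/\bar\kappa$, so that $\|p\|\lesssim\delta$ at each time. Put also $N^2=\iint_{|\bar z|\le T}w^2$.

*Flux through the window.* For $1\le L\le T$, let $\omega(\bar z)$ rise linearly from 0 to 1 on $[-L,L]$ and be constant elsewhere. We multiply $\operatorname{Div}(e^\sharp,j^\sharp)$, with $\Lambda=2T$, by $\omega r^m$ and integrate. There is no flux at $r_0$, and

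$$\omega_t\tilde e-\omega_r\tilde j=\omega'\Big[\frac{\bar\kappa}4(\tilde Q^2-p^2)+2w^2\sinh\bar\theta\Big].$$

If $\bar\theta\ge1$, the coefficient of $w^2$ is comparable to $\bar\kappa$. If $\bar\theta<1$, then (7) and Sobolev's inequality make $w$ uniformly small, so $w\le|\sigma|$ and $\|\sigma\|\lesssim\delta$. Let $\sigma_1=\sigma$ in the second case and $\sigma_1=0$ in the first. Lemma 4 and $\bar\epsilon T^2\le1$ give

$$\iint_{|\bar z|\le L}(\tilde Q^2+w^2)\lesssim\iint_{|\bar z|\le L}(p^2+\sigma_1^2)+L(\delta^2+\bar\epsilon T\delta N).\tag{18}$$

Taking $L=T$, we get $N\lesssim T\delta$.

*Dispersion.* Set $s=\tau+\bar z\tanh\bar\theta$ and

$$X_+=\bar\kappa^{-1}\partial_+=\partial_{\bar z}+\partial_s,\qquad X_-=\bar\kappa\,\partial_-=\partial_{\bar z}-\partial_s .$$

By (10),

$$X_-p-\sigma=\tilde S_+,\qquad X_+\sigma-p=-2w^2p+\bar\kappa^{-1}\tilde D\cos\tilde\psi .$$

Choose a cutoff $\Phi(\tau,\bar z)$ supported in the time interval and in $|\bar z|\le T$, with $|X_\pm\Phi|\lesssim1/T$. It equals 1 where $|\bar z|\le T/2$ and $\tau$ is at distance at least $T$ from both ends. (If the interval is shorter than $2T$, take $\Phi=0$.)

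Let $U=\Phi^2(p,\sigma)$ and $f=(X_-U_1-U_2,\;X_+U_2-U_1)$. The space-time norm of $U$ is $O(T\delta)$. The one-dimensional Sobolev inequality in each null direction gives

$$\iint(\Phi w)^2(\Phi p)^2\lesssim\|\Phi w\|_2\,\|X_+(\Phi w)\|_2\,\|\Phi p\|_2\,\|X_-(\Phi p)\|_2\lesssim T^4\delta^4\le\delta^2 .$$

The cutoff terms and the source terms are also $O(\delta)$ in the space-time norm. Hence $\|f\|_2\lesssim\delta$.

In Fourier variables $(\Omega,k)$ dual to $(s,\bar z)$, the singular values of the symbol of $U\mapsto f$ are $|\Omega\pm\sqrt{1+k^2}|$. Substituting $y=\sqrt{1+k^2}$, we find

$$\sup_\Omega\int\frac{dk}{1+T^2\big(|\Omega|-\sqrt{1+k^2}\big)^2}\lesssim T^{-1/2}.$$

The Cauchy–Schwarz inequality in $k$ and Plancherel's theorem now give

$$\sup_{\bar z}\int|U|^2ds\lesssim T^{-1/2}\big(\|U\|_2^2+T^2\|f\|_2^2\big)\lesssim T^{3/2}\delta^2 .$$

The two end intervals contribute $O(T\delta^2)$ to $\iint(p^2+\sigma_1^2)$. So this integral over $|\bar z|\le3\ell$ is $O(\ell T^{3/2}\delta^2)$. Using (18) with $L=3\ell$, we obtain

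$$\int n_\ell^2\,d\tau\lesssim\ell\,T^{3/2}\delta^2 .$$

*Closing the estimates.* Lemma 4 with $\Lambda=\ell$ and the Cauchy–Schwarz inequality give

$$|\mathcal A(t)-\mathcal A(t_0)|\lesssim H\bar\epsilon\,T^2\delta^2\big(\ell^{1/2}T^{-1/4}+\ell^{-1}\big).$$

This is (17). It implies $|\mathcal A|\le2H\delta^2$, so (15) improves the bound on $\mathcal D$ if $C_0$ was chosen large enough.

At fixed $\bar z$ we have $dz/d\tau=\sinh(\theta-\bar\theta)+\bar\gamma\rho$. By (9),

$$|z-\bar z|\lesssim\bar\epsilon T^4+T^2\delta+TN\lesssim1/\lambda .$$

This improves the second bound. Lemma 1 then continues the variables to the end of the step. ∎

By (9), a full step changes $\theta$ by an amount comparable to $\bar\epsilon T^2$. By Lemma 3, the change of frame costs less than the right side of (17). So over a succession of steps

$$|\Delta\mathcal A|\lesssim H\int\delta^2\lambda^{-2}\,|d\theta|,\tag{19}$$

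plus one term (17) if the last step is incomplete.

## V. Radial kink collision in 2d, 3d and higher d

### A. Before the collision

At $t=0$, Lemmas 1 and 3 give $|\mathcal A|\lesssim H/R_0^2$ and $H=8R_0^m(1+O(R_0^{-2}))$. We take steps forward with $\delta=C_1\bar\epsilon$, where $C_1$ is a large constant.

By (15), $\gamma R^m$ stays close to $R_0^m$, so $\epsilon\asymp e^{d\theta/m}/R_0$. The integral in (19) is then dominated by its upper end, and

$$|\mathcal A|\lesssim H\big(R_0^{-2}+C_1^2\epsilon^2\lambda^{-2}\big).\tag{20}$$

Thus the hypothesis $|\mathcal A|\le H\delta^2$ passes from each step to the next. Together with (15), this gives statement (i).

Since $\dot\theta\asymp1/R$, the kink reaches a first time $t_-$ at which $\gamma(R-r_0)=12\lambda_0^{12}$. We stop there. Up to this time the windows lie in $r>r_0$. Indeed $T\le(1+o(1))\lambda_0^{12}$ for $R\le2r_0$, while $\gamma(R-r_0)\ge1/(2\epsilon)$ for $R\ge2r_0$.

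In the rest of this subsection and in the next one, $\theta,R,\gamma,\mu$ denote the values at $t_-$. We have

$$\gamma\asymp\gamma_0,\qquad\mu=m\epsilon_0\big(1+O(1/\lambda_0)\big),\qquad R_0^{-1}=\epsilon_0\gamma_0^{-d/m}.$$

Put $\eta=\epsilon_0/\lambda_0$. By (20) and Lemma 3, $\mathcal E\lesssim H\eta^2$.

On $|z|\le\frac32\ell$, the right side of (8) is therefore $2\mu F'+O_2(\eta)$. By (4) and $\int\varphi B=0$, we get $A=\mu B+O(\eta)$ in $H^1$. Then $\phi_+=P+2\kappa\sin\alpha$ gives

$$\phi_+=\kappa\,\big(K'+\mu b'\big)+O_2(\gamma\eta).\tag{21}$$

On the same interval, $\phi_--\kappa^{-1}K'$ and $\sqrt{V(\phi-K)}$ are $O_2(\gamma\eta)$, because $\gamma\gtrsim\lambda_0$. The energy outside it is $O(H\eta^2)$. The term $\mu b'$ in (21) is the asymmetry of the incoming kink.

### B. The collision

Put $x=r-r_0$, $x_-=R-r_0$ and $v=\tanh\theta$. We compare $\phi$ with the kink–antikink solution of the one-dimensional equation [18],

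$$\phi^0=2\pi+4\arctan\frac{\sinh\big(\gamma v(t-t_c)\big)}{v\cosh\gamma x},\qquad\gamma v(t_c-t_-)=\gamma x_-+\log v .$$

At $t_-$ it is within $O(e^{-T})$ of the kink $(\theta,R)$. It also satisfies $\phi^0(2t_c-t)=4\pi-\phi^0(t)$. We set $t_+=2t_c-t_-$, so that $t_+-t_-\lesssim\lambda_0^{12}/\gamma_0\le1$.

The asymmetry is carried by the free wave

$$\phi^1=\mu\,b\big(\gamma(t-t_-+x-x_-)\big)+\mu\,b\big(\gamma(t-t_--x-x_-)\big).$$

Both $\phi^0$ and $\phi^1$ satisfy the Neumann condition. The remainder $u=\phi-\phi^0-\phi^1$ obeys

$$u_{tt}-u_{rr}-\frac mru_r=\sin\phi^0-\sin\phi+\frac mr(\phi^0+\phi^1)_r .$$

Let $E^2=H^{-1}\int e(u)\,r^mdr$. By subsection A, $E(t_-)\lesssim\eta$. We multiply by $r^mu_t$ and use $|\sin\phi-\sin\phi^0|\le2|\sin(u/2)|+|\phi^1|$. This gives

$$\dot E\lesssim E+\epsilon_0/\gamma_0+1/r_0 .$$

Since $1/r_0=\epsilon_0/\gamma_0$, it follows that $E(t_+)\lesssim\eta$.

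At $t_+$ the first term of $\phi^1$ is exponentially small. The argument of the second is $-z+O(T/\gamma^2)$. We now pass to the data $\hat\phi=4\pi-\phi$, $\hat\phi_t=\phi_t$, for which $\hat\phi_+=-\phi_-$. Since $b$ is even,

$$\hat\phi_+=\kappa\,\big(K'-\mu b'\big)+O_2(\gamma\eta).\tag{22}$$

The other bounds stated after (21) hold for $\hat\phi$ as well. The collision has reversed the sign of the asymmetry.

We apply Lemma 1 to $\hat\phi$, with the same reference kink. The right side of (6) is $-\mu b'+O_2(\eta)$. By (4), $\vartheta=O(\eta)$ and $A=-\mu B+O(\eta)$ in $H^1$. Since $\int\varphi B=0$, the position moves by $O(\eta/\gamma)$. Therefore

$$P=-\mu\kappa\,(b'+2B\tanh z)+O_2(\gamma\eta)=-2\mu\kappa F'+O_2(\gamma\eta).$$

The outgoing kink needs the deformation $+2\mu\kappa F'$. What is left over is

$$\tilde P=-4\mu\kappa F'+O_2(\gamma\eta),\qquad\tilde Q,\ w=O_2(\gamma\eta).\tag{23}$$

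Using $\kappa=2\gamma(1+O(\gamma^{-2}))$, $H=8\gamma R^m(1+O(\epsilon_0))$ and Lemma 3, we find

$$\frac{\mathcal A(t_+)}H=2m^2\epsilon_0^2\int F'^2dz\;\big[1+O(1/\lambda_0)\big].$$

It remains to compute the integral. By (4), the Fourier transform of $F$ is $-\pi\operatorname{sech}(\pi k/2)/(1+k^2)$. Hence

$$2\int F'^2dz=\pi\int_{-\infty}^\infty\frac{k^2\operatorname{sech}^2(\pi k/2)}{(1+k^2)^2}\,dk.\tag{24}$$

The transform of $\operatorname{sech}^2(\pi k/2)$ is $4y/(\pi\sinh y)$, so

$$I(a):=\int_{-\infty}^\infty\frac{\operatorname{sech}^2(\pi k/2)}{a^2+k^2}\,dk=\frac4{\pi a}\int_0^\infty\frac{ye^{-ay}}{\sinh y}\,dy=\frac8{\pi a}\sum_{n\ge0}\frac1{(2n+1+a)^2}.$$

Thus $\pi I(1)=2\zeta(2)$ and $\pi I'(1)=-2\zeta(2)-2\zeta(3)$. The right side of (24) equals $\pi[I(1)+\frac12I'(1)]=\zeta(2)-\zeta(3)$, and so

$$\mathcal A(t_+)=H\,c_*m^2\epsilon_0^2\,\big[1+O(1/\lambda_0)\big].\tag{25}$$

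### C. The return

The reflected solution is an incoming kink run backward in time. We apply Proposition 5 in that direction, with $\delta=C_2\epsilon_0$ and $C_2$ a large constant. The kink moves away from the boundary, so the windows remain in $r>r_0$.

Along the way,

$$\lambda=\lambda_0+d\log(R/r_0)+O(1)=\lambda_0+\frac dm\big(\theta(t_+)-\theta\big)+O(1).$$

The condition $\delta\le\lambda^{-25}$ holds as long as $\log(R/r_0)\le\epsilon_0^{-1/26}$. By (19),

$$|\mathcal A(t)-\mathcal A(t_+)|\lesssim H\epsilon_0^2\int_{\lambda_0/2}^\infty\lambda^{-2}d\lambda\lesssim H\epsilon_0^2/\lambda_0 .$$

So (25) persists, and the hypothesis $|\mathcal A|\le H\delta^2$ passes from step to step.

Now $\epsilon/\epsilon_0\asymp(r_0/R)^d$. The first formula in (15) gives (2), and the second gives the bounds on $\mathcal D$. This proves the Theorem. ∎

*Proof of the Corollary.* In case (a) we have $\epsilon_0\le\log^{-26}R_0$, $\lambda_0\le\log R_0$ and $\gamma_0\ge\log^{13}R_0$. So statement (ii) holds until $\theta=-1$. By (2), $R$ is maximal at $\gamma=1$, to the stated accuracy. There $(r_0/R)^d\lesssim1/\gamma_0$, and (3) follows. Case (b) is (2) with $\epsilon_0=a^{-d}$ and $R=ar_0$. ∎

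The radius $R_1$ does not depend on our convention for $R$. Near the turning point, the level set $\cos\phi=-1$ at the kink lies within $O(\epsilon_0)$ of $R$. This is much smaller than $R_0-R_1\asymp\epsilon_0\gamma_0^{d/m}$.

### D. Two and three dimensions

To leading order, (3) reads

$$R_0-R_1\approx0.443\,\frac{R_0^3}{r_0^4}\quad(d=2),\qquad R_0-R_1\approx0.886\,\frac{R_0^5}{r_0^6}\quad(d=3).$$

The simulations of [7] use $R_0=20$. This is too small for the Theorem to apply, so the following comparison is only indicative.

The scale $R_*$ is then $4.5$ in 2d and $7.4$ in 3d. This fits the report in [7] that a boundary at $r_0=5$ reflects the kink in 2d and destroys it in 3d. For $d=2$ and $r_0=5$, the formula gives $R_1\approx14.3$, against a reported return at 15 to 16. For $r_0=10$, where $\gamma_0$ is only 2, it underestimates the reported loss.

## VI. Conclusion

We have proved a reflection law for fast radial sine-Gordon kinks in every dimension $d\ge2$. To leading order, the fraction of energy lost is $[\zeta(2)-\zeta(3)](d-1)^2R_0^{2d-2}/r_0^{2d}$. The outcome of a collision is thus not fixed by $(d,r_0)$ alone. The loss vanishes when $r_0/R_0^{(d-1)/d}\to\infty$, and it remains a fixed fraction when this ratio is a large constant.

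For a Josephson source, (23) and (24) also describe the pulse at emission. Its energy is distributed over the wave numbers $\gamma_0k$ with a density proportional to $k^2\operatorname{sech}^2(\pi k/2)/(1+k^2)^2$. The ratio $R_0/r_0$ sets the frequency, and $\epsilon_0$ sets the yield.

The result covers the first reflection only, and its error constants are not explicit. It does not treat slow collisions. Nor does it treat $r_0$ below a large multiple of $R_*$, where the complete disintegration seen in [7] remains unproved.
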